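\documentclass[aps,preprint,amsmath,amssymb]{revtex4-2}
\renewcommand{\thesection}{\arabic{section}}
\renewcommand{\thetable}{\arabic{table}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\HF}{{\rm HF}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cR}{{\cal R}}
\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}

\title{A variational Wannier-function-based Hartree-Fock theory of polymers
with exact orthonormality and optimal exponential convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wannier-function-based Hartree-Fock calculations on polymers expand each
orbital over $2N+1$ unit cells and orthogonalize it only to its nearer
neighbors. We show that, in an orthonormal local basis, orbitals confined to
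the same number of cells can be made exactly orthonormal to all their
translates with no loss in the exponent of convergence. For every insulating
Hartree-Fock ground state of a polymer, the resulting energies are upper
bounds which reach the Bloch-orbital limit with error $O(e^{-2\kappa'N})$ for
all $\kappa'<\kappa$. Here $\kappa$ is the decay exponent of the
self-consistent density matrix, which we prove to be positive. A solvable
chain shows that the exponent $2\kappa$ cannot be improved in general.
Exponential convergence is also proved for two- and three-dimensional
insulators with vanishing Chern numbers and enough basis functions per cell.
\end{abstract}
\maketitle

\section{INTRODUCTION}
\label{intro}

Polyethylene is the usual first test of an electronic-structure method for
insulating chains. Its geometry and bands have long been available from
Hartree-Fock (HF) calculations with Bloch orbitals~\cite{karpfen}, and
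correlation corrections have been added by perturbation theory~\cite{sun}.
For a local treatment of correlation one would prefer to start from Wannier
functions, and to obtain them directly from a variational principle, as Kohn
proposed~\cite{kohn73}.

Shukla, Dolg and Stoll~\cite{sds} carried out such a calculation for
polyethylene, adapting a method designed for crystals~\cite{sdsf}. They
expand the orbitals of a reference cell over the cells $-N,\dots,N$, and use
large level shifts to make them orthogonal to the orbitals of those cells.
With $N=5$ their energy per cell agrees with a Bloch-orbital calculation to
0.5~mHartree. The evidence for convergence is numerical. Moreover, orbitals
spread over $2N+1$ cells overlap their translates up to a distance $2N$, and
the outer half of these overlaps is left unconstrained. The energy is
therefore not guaranteed to be that of a Slater determinant, or an upper
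bound to the HF limit.

The general theory developed before and since does not remove this conflict
between confinement and orthonormality. For a given gapped Hamiltonian,
Wannier functions decay
exponentially~\cite{kohn59,cloizeaux,nenciu,brouder}, and in one dimension
they can be made to decay as fast as the density matrix~\cite{cnn}. Cutting
off their tails spoils orthonormality, and symmetric reorthogonalization
brings tails back. Linear-scaling functionals avoid the problem by admitting
nonorthogonal orbitals~\cite{mgc,ordejon}. Sathe, Harper and Roy~\cite{shr}
showed that an occupied space in one dimension has an orthonormal basis of
compact support exactly when its projector has finite range, which is
exceptional. Liu, Liang and Gao~\cite{llg} found a topological obstruction
to such bases in three dimensions. Circuits of local orbital
rotations~\cite{fw} preserve orthonormality, but their layered structure
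does not respect the primitive translation.

In reciprocal space the problem is to approximate by trigonometric
polynomials that are exactly unitary. Such polynomials are dense among
$SU(m)$-valued loops~\cite{ps,lawton}. The closest quantitative result we
know is that of Oswald and Shingel~\cite{os}, who obtain the error
$O(N^{-\alpha+\epsilon})$ at degree $N$ for loops of Lipschitz class
$\alpha>1$. For an insulator this gives convergence faster than any power,
but no exponential rate. Truncated nonlinear Fourier series~\cite{amt,abot}
also produce unitary polynomials, but we know of no result from that theory
which gives the exponent obtained below for an arbitrary band projector.

In the present letter we prove that confinement, exact orthonormality and
full translational symmetry can be had together, at the same exponential
rate as plain truncation. This turns the Wannier-function approach into a
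variational method with a proven, and in general optimal, convergence
exponent. The main idea is to add to the orbitals an exponentially small
amplitude in the two outermost cells. This makes the orthonormality
equations well conditioned, so that a contraction solves them exactly. The
work is analytic, and no numerical calculations are reported.

Section~\ref{theory} defines the variational scheme and states three
theorems. Section~\ref{results} proves them, treats a solvable chain, and
compares the outcome with earlier work. Section~\ref{conclusion} gives our
conclusions and the questions left open.

\section{THEORY}
\label{theory}

Consider a neutral closed-shell polymer with $2n$ electrons and $m>n$ basis
functions per cell. Let $\chi_{pt}({\bf r})=\chi_p({\bf r}-{\bf R}_t)$ be the
$p$-th function in cell $t$. We take these functions to be orthonormal, with
$|\chi_p|+|\nabla\chi_p|\le Ce^{-\gamma|{\bf r}|}$. Throughout, $C$ denotes a
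constant independent of $N$. A Gaussian basis whose overlap matrix $S(k)$ is
positive definite acquires this form on L\"owdin orthogonalization, because
$S(k)^{-1/2}$ is analytic near the real axis. The span, and hence the HF
limit, is unchanged. For the polyethylene calculation of Ref.~\cite{sds},
$n=8$ and $m=48$.

Confinement will always refer to coefficients in this orthonormal basis. Some
such choice is needed in general. If $S(k)$ were $1+\frac12\cos k$ times the
unit matrix, no finite expansion could be orthonormal to all its translates,
since $(1+\frac12\cos k)^{-1}$ is not a trigonometric polynomial.

Write $z=e^{ik}$ and $X(k)=\sum_tX_tz^t$ for a matrix function of $k$. We call
$X$ a polynomial of degree at most $L$ if $X_t=0$ for $|t|>L$. We call it real
if all the $X_t$ are real. The truncation of $X$ to $|t|\le L$ is $[X]_L$,
the operator norm of a matrix is $|\cdot|$, and $\langle\cdot\rangle$ is the
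average over the Brillouin zone. For $\rho\ge1$ put
\begin{equation}
\|X\|_\rho=\sum_t\rho^{|t|}|X_t|,\qquad
\|X\|_\HS^2=\langle\tr X^\dagger X\rangle .
\end{equation}
The norm $\|\cdot\|_\rho$ is submultiplicative and invariant under $\dagger$,
and it defines a Banach algebra $\cA_\rho$. For real $k$ we have
$|X|\le\|X\|_\rho$ and $|X-[X]_L|\le\rho^{-L}\|X\|_\rho$.

The orbitals $|\alpha\rangle=\sum_{p,t}(V_t)_{p\alpha}|\chi_{pt}\rangle$,
$\alpha=1,\dots,n$, are described by an $m\times n$ matrix $V(k)$. They and
all their translates are orthonormal exactly when
\begin{equation}
V(k)^\dagger V(k)=1\quad\mbox{for all real }k .
\label{ortho}
\end{equation}
Their determinant then has the density matrix $VV^\dagger$ for each spin. For
$V$ of degree $N$, the conditions of Ref.~\cite{sds} correspond to the weaker
requirement $[V^\dagger V]_N=1$. The latter admits, for example,
$V=2^{-1/2}(z^{-1}+z^N)e_1$, whose occupation number $1+\cos(N+1)k$ violates
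the Pauli principle.

The HF energy per cell of a field $P(k)$ of orthogonal projectors of rank $n$
is
\begin{equation}
E[P]=2\langle\tr TP\rangle
+\frac12\sum_jD\big(\sigma_P-\nu,\tau_j(\sigma_P-\nu)\big)
-\langle\tr K[P]P\rangle .
\label{energy}
\end{equation}
Here $T$ is the kinetic-energy matrix, $D$ is the Coulomb form with nuclear
self-energies omitted, $\tau_j$ translates by $j$ cells, and $\nu$ is the
nuclear charge of one cell. The electronic charge assigned to a cell, and the
exchange matrix, are
\begin{align}
\sigma_X({\bf r})&=2\,{\rm Re}\sum_{p,q,t}\chi_{pt}({\bf r})(X_t)_{pq}
\bar\chi_{q0}({\bf r}),\\
(K[X]_t)_{pq}&=\sum_{s,u,p',q'}(X_s)_{p'q'}\iint
\frac{\bar\chi_{pt}({\bf r})\chi_{p',s+u}({\bf r})\,
\bar\chi_{q'u}({\bf r}')\chi_{q0}({\bf r}')}{|{\bf r}-{\bf r}'|}\,
d{\bf r}\,d{\bf r}' .
\label{exch}
\end{align}

We need two estimates of the lattice sums. First,
$|\sigma_X({\bf r})|\le Ce^{-\gamma|{\bf r}|}\max_t|X_t|$, and $\sigma_X$ has
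total charge $2\tr X_0$. A neutral, exponentially localized distribution
produces a potential $O(|j|^{-2})$ at a distance of $j$ cells, and two such
distributions interact with energy $O(|j|^{-3})$. This follows by cutting them
off at a quarter of their separation and expanding the Coulomb kernel. Thus
the series in Eq.~(\ref{energy}) converges absolutely. So does the series for
the periodic electrostatic potential $\phi$ of the charges
$\tau_j(\sigma_P-\nu)$, and the matrix $h=T+\phi$ satisfies
$|h_t|\le Ce^{-\beta|t|}$ for some $\beta>0$.

Second, the two pair densities in Eq.~(\ref{exch}) are bounded by
$Ce^{-\beta'|t-s-u|}e^{-\gamma|{\bf r}-{\bf R}_t|/2}$ and
$Ce^{-\beta'|u|}e^{-\gamma|{\bf r}'|/2}$, with $\beta'>0$. Integrating, summing
over $u$, and decreasing $\beta$ if necessary, we obtain
\begin{equation}
|K[X]_t|\le\frac{C}{1+|t|}\sum_se^{-\beta|t-s|}|X_s| .
\label{kbound}
\end{equation}
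The Cauchy-Schwarz inequality then gives $\|K[X]\|_1\le C\|X\|_\HS$. In
particular the Fock matrix $F=F[P]=h-K[P]$ always lies in $\cA_1$.

The functional (\ref{energy}) is quadratic. If $P+\Delta$ is another projector
field of rank $n$, then $\sigma_\Delta$ is neutral, and the two estimates give
\begin{gather}
\big|E[P+\Delta]-E[P]-2\langle\tr F\Delta\rangle\big|\le C\|\Delta\|_\HS^2,
\label{expand}\\
\|F[P+\Delta]-F[P]\|_1\le C\|\Delta\|_\HS .
\label{flip}
\end{gather}

We call $P$ an {\em insulating ground state} if two conditions hold. It
minimizes $E$ among all measurable projector fields of rank $n$, and $P(k)$ is
the spectral projector of $F(k)$ below an energy $\mu$ which no band attains.
Its energy $E_\HF$ is the limit sought by Bloch-orbital calculations. We call
the minimum {\em nondegenerate} if $E[P']-E_\HF\ge c\|P'-P\|_\HS^2$ for all
$P'$ and some $c>0$. The decay exponent of $P$ is
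\begin{equation}
\kappa=\liminf_{|t|\to\infty}\big(-|t|^{-1}\ln|P_t|\big).
\end{equation}

The variational scheme we propose is
\begin{equation}
E_N=\min\big\{E[VV^\dagger]:\ V\mbox{ has degree at most $N$ and obeys
Eq.~(\ref{ortho})}\big\}.
\label{en}
\end{equation}
The minimum exists by compactness, and $E_N\ge E_{N+1}\ge E_\HF$. No level
shifts are needed. By Lemma~\ref{factor} below, the admissible $V$ are
precisely the products
\begin{equation}
V=z^{-N}\prod_{j=1}^{2N}(1-\Pi_j+z\Pi_j)\,V^\circ ,
\label{lattice}
\end{equation}
where the $\Pi_j$ are constant orthogonal projectors and $V^\circ$ is a
constant isometry. If the Coulomb series is stopped at $|j|=M$, as in
Ref.~\cite{sds}, then $E_N$ changes by $O(M^{-2})$ uniformly in $N$. Multipole
methods for summing the remainder are well known~\cite{delhalle}.

Our first result concerns projectors alone.

\begin{theorem}
\label{approx}
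Let $P(k)$ be a one-dimensional field of $m\times m$ orthogonal projectors of
rank $n$, with decay exponent $\kappa>0$, and let $0<\kappa'<\kappa$. For every
$N$ there is a unitary $m\times m$ polynomial of degree at most $N$ whose
first $n$ columns $V$ satisfy
\begin{equation}
\max_k|V(k)V(k)^\dagger-P(k)|\le Ce^{-\kappa'N}.
\end{equation}
If $P$ is real, the polynomial can be chosen real.
\end{theorem}

The remaining $m-n$ columns are virtual Wannier functions. They are confined
to the same cells and are exactly orthogonal to the occupied ones.

\begin{theorem}
\label{hf}
Let $P$ be an insulating ground state of a polymer.

(a) Its decay exponent is positive, and for every $\kappa'<\kappa$
\begin{equation}
0\le E_N-E_\HF\le Ce^{-2\kappa'N}.
\label{main}
\end{equation}

(b) If the minimum is nondegenerate, the density matrix $P^{(N)}$ of any
minimizer of Eq.~(\ref{en}) satisfies $\|P^{(N)}-P\|_\HS\le Ce^{-\kappa'N}$.
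All occupied and virtual bands of $F[P^{(N)}]$ then differ from the HF bands
by at most $Ce^{-\kappa'N}$, uniformly in $k$.

(c) The bound (\ref{main}) holds for every functional that obeys
Eq.~(\ref{expand}) at an insulating ground state with $\kappa>0$ and bounded
$F$. In this class the exponent is optimal: for each $\kappa>0$ there is a
two-band chain with $\lim_{N\to\infty}N^{-1}\ln(E_N-E_\HF)=-2\kappa$.
\end{theorem}

For a crystal of dimension $d$ we use the same notation, with
$t\in{\mathbb Z}^d$, $z^t=e^{ik\cdot t}$ and $|t|=\max_i|t_i|$.

\begin{theorem}
\label{crystal}
Let $d=2$ or $3$ and $m\ge3^d$. Let $P$ be a projector field of rank $n$ with
exponentially decaying $P_t$. If its Chern numbers vanish, there is a $c>0$
and, for every $N$, a unitary polynomial of degree at most $N$ whose first $n$
columns satisfy $\max_k|VV^\dagger-P|\le Ce^{-cN}$. If a Chern number is
nonzero, then $\max_k|VV^\dagger-P|=1$ for every continuous $V$ obeying
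Eq.~(\ref{ortho}).
\end{theorem}

\section{DERIVATIONS AND RESULTS}
\label{results}

\subsection{Decay of the self-consistent density matrix}

A gapped Hamiltonian with exponentially decaying matrix elements has an
exponentially decaying density matrix~\cite{cloizeaux,benzi}. The exchange
matrix, however, decays exponentially only if the density matrix already does
(see, e.g., Ref.~\cite{svaneborg}). The factor $1/(1+|t|)$ in
Eq.~(\ref{kbound}) lets us break this circle.

\begin{lemma}
\label{decay}
An insulating ground state has $\kappa>0$.
\end{lemma}

\pf Let $\Gamma$ be a circle which encloses exactly the occupied bands. Since
$F\in\cA_1$, Wiener's lemma shows that
$B=\max_{\zeta\in\Gamma}\|(\zeta-F)^{-1}\|_1$ is finite. Take $R$ so large
that $Y_*=F-[F]_R$ has $\|Y_*\|_1\le1/(6B)$. Then
$\|(\zeta-[F]_R)^{-1}\|_1\le2B$ on $\Gamma$. For fixed $R$ this resolvent is
analytic and bounded in a strip about the real $k$ axis, uniformly in $\zeta$.
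Hence there is a $\rho_R\in(1,e^{\beta/2}]$ for which its $\cA_{\rho_R}$ norm
is at most $3B$.

For $\rho=1$ and for $\rho=\rho_R$, define on the ball $\|Y\|_\rho\le1/(6B)$
\[
\Theta(Y)=\frac1{2\pi i}\oint_\Gamma(\zeta-[F]_R-Y)^{-1}d\zeta,\qquad
\Psi(Y)=h-K[\Theta(Y)]-\big[h-K[\Theta(Y)]\big]_R .
\]
Here $h$ is held at its self-consistent value. The integrand has norm at most
$6B$, so $\Theta$ is bounded and Lipschitz with constants independent of $R$
and $\rho$. Equation~(\ref{kbound}) gives
\[
\|K[X]-[K[X]]_R\|_\rho\le CR^{-1}\|X\|_\rho ,
\]
and $\|h-[h]_R\|_{e^{\beta/2}}\to0$ as $R\to\infty$. For $R$ large, $\Psi$ is
therefore a contraction of each of the two balls into itself.

Self-consistency says that $\Theta(Y_*)=P$ and $\Psi(Y_*)=Y_*$. The
$\cA_{\rho_R}$ ball lies inside the $\cA_1$ ball, so its fixed point must be
$Y_*$. Thus $P=\Theta(Y_*)\in\cA_{\rho_R}$. \done

\subsection{Unitary polynomials}

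The next lemma is the standard factorization of paraunitary
filters~\cite{vaid}. We include the short proof.

\begin{lemma}
\label{factor}
Every polynomial $V$ of degree at most $N$ with $V^\dagger V=1$ has the form
(\ref{lattice}). It can be completed to a unitary polynomial of degree at most
$N$, which is real if $V$ is.
\end{lemma}

\pf Suppose $W=\sum_{t=0}^\ell W_tz^t$ satisfies $W^\dagger W=1$, with
$\ell\ge1$. The coefficient of $z^\ell$ in this identity gives
$W_0^\dagger W_\ell=0$. Let $\Pi$ project onto the range of $W_\ell$. Then
$(1-\Pi+z^{-1}\Pi)W$ is an isometry containing only the powers
$0,\dots,\ell-1$. Starting from $W=z^NV$ and repeating this step $2N$ times
gives Eq.~(\ref{lattice}). To complete $V$, complete $V^\circ$ to a constant
unitary matrix. \done

Let $\cG_\rho$ be the closure in $\cA_\rho$ of the unitary polynomials. It is
a group. In the real case we use real polynomials only, and all functions in
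the next lemma are taken real. The lemma holds in any dimension. It is the
product-formula argument of Refs.~\cite{ps,lawton,os}, carried out in the
weighted norm.

\begin{lemma}
\label{path}
Let $s\mapsto G_s$ be a continuous path of unitary elements of $\cA_\rho$, with
$\det G_s$ independent of $s$. If one $G_s$ lies in $\cG_\rho$, all do.
\end{lemma}

\pf For $s'$ close to $s$, the power series $X=\ln(G_s^\dagger G_{s'})$
converges in $\cA_\rho$, and $X$ is anti-Hermitian and traceless. It suffices
to show that $e^X\in\cG_\rho$. By closure we may assume that $X$ is a
polynomial.

Every traceless matrix is a real linear combination of matrices $uv^\dagger$,
where $u$ and $v$ are orthogonal unit vectors. They can be taken real if the
matrix is real. Hence $X$ is a real linear combination of finitely many terms
$Z=z^tuv^\dagger-z^{-t}vu^\dagger$. Since $Z^3=-Z$,
\[
e^{\theta Z}=1+Z\sin\theta+Z^2(1-\cos\theta)
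\]
is a unitary polynomial. The Lie product formula, valid in any Banach algebra,
expresses $e^X$ as a limit of products of such factors. \done

Put $P^\circ={\rm diag}(1_n,0)$. We now show that one fixed polynomial change
of basis brings $P$ close to $P^\circ$, without using up any of its decay
exponent.

\begin{lemma}
\label{flat}
Let $d=1$ and $1<\rho<e^\kappa$. There are unitary polynomials $G$, real if $P$
is, for which $\|G^\dagger PG-P^\circ\|_\rho$ is arbitrarily small.
\end{lemma}

\pf After a constant rotation we may assume $P(0)=P^\circ$. We use Kato's
parallel transport~\cite{kato,nenciu}. The matrix $A=[dP/dk,P]$ is periodic,
traceless and analytic for $|{\rm Im}\,k|<\kappa$, and it is anti-Hermitian
for real $k$. For $0\le s\le1$ solve
\[
dY_s/dk=sAY_s,\qquad Y_s(0)=1 .
\]
The solution is analytic in the same strip and continuous in $s$. For real $k$
it is unitary with determinant one. It obeys $Y_s(k+2\pi)=Y_s(k)\Lambda_s$,
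where $\Lambda_s=Y_s(2\pi)$.

Cover $[0,1]$ by finitely many intervals, on each of which one branch of the
logarithm has its cut away from the spectra of the $\Lambda_s$. On such an
interval write $\Lambda_s=e^{2\pi iH_s}$ and set
\[
G_s(k)=Y_s(k)e^{-ikH_s}.
\]
This function is periodic and analytic in the strip. By Cauchy's estimates it
is a continuous path in $\cA_\rho$. Its determinant is $z^{-\tr H_s}$, and
$\tr H_s$ is an integer, hence constant on the interval. Two branches give
commuting matrices $H_s$ whose difference has integer eigenvalues, so the
corresponding $G_s$ differ by a unitary polynomial factor. Since $G_0$ is a
power of $z$, Lemma~\ref{path} gives $G_1\in\cG_\rho$.

The identity $dP/dk=[A,P]$ implies $P=Y_1P^\circ Y_1^\dagger$. Therefore
$\Lambda_1$, and with it $H_1$, commutes with $P^\circ$, and
$P=G_1P^\circ G_1^\dagger$. Any polynomial close enough to $G_1$ will serve as
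$G$.

If $P$ is real, then $\overline{A(k)}=-A(-k)$ and
$\overline{Y_s(k)}=Y_s(-k)$. Thus $\bar\Lambda_s=\Lambda_s^{-1}$, so that
$\Lambda_s$ is symmetric and $H_s$ is real symmetric. All the $G_s$ are then
real. \done

\subsection{Exact orthonormalization within a fixed range}

The following lemma is the central step. It treats an occupied space of the
form $\{(x,f(k)x):x\in{\mathbb C}^n\}$.

\begin{lemma}
\label{core}
Let $m\ge2n$ and $\rho>1$. Let $f$ be an $(m-n)\times n$ matrix function with
$\|f\|_\rho\le1/100$, and suppose that $\eta=\rho^{-L}\le1/4$. There are
polynomials $a$ and $b$ of degree at most $L$, of sizes $n\times n$ and
$(m-n)\times n$ and real if $f$ is, such that
\begin{equation}
a^\dagger a+b^\dagger b=1,\qquad \max_k|b-fa|\le3\rho^{-L}.
\end{equation}
\end{lemma}

\pf Define the scalars
\begin{equation}
w=\eta z^L,\qquad c=\sqrt{1-4\eta^2},\qquad
a^\circ=c+w-w^\dagger,\qquad b^\circ=w+w^\dagger .
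\label{seed}
\end{equation}
Then $|a^\circ|^2+|b^\circ|^2=1$ identically. The term $w$ has modulus $\eta$
for real $k$, but $\|w\|_\rho=1$.

{\em The linearized constraint.} For an $n\times n$ polynomial $\delta$ put
\[
{\cal L}\delta=a^{\circ\dagger}\delta+\delta^\dagger a^\circ
=c(\delta+\delta^\dagger)-(w-w^\dagger)(\delta-\delta^\dagger).
\]
Any Hermitian polynomial $X$ of degree at most $2L$ can be written
\[
X=[X]_L+wu+w^\dagger u^\dagger,\qquad
u=\eta^{-1}\sum_{t=1}^LX_{L+t}z^t .
\]
The choice $\eta=\rho^{-L}$ gives $\|X\|_\rho=\|[X]_L\|_\rho+2\|u\|_\rho$.
Define
\begin{equation}
\cR X=\frac{[X]_L+wu^\dagger+w^\dagger u}{2c}+\frac{u^\dagger-u}{2}.
\label{inverse}
\end{equation}
The product $wu^\dagger$ contains only the powers $0,\dots,L-1$, so $\cR X$ has
degree at most $L$. The first term of Eq.~(\ref{inverse}) is Hermitian and the
second is anti-Hermitian. Hence
\[
{\cal L}\cR X=[X]_L+wu^\dagger+w^\dagger u+(w-w^\dagger)(u-u^\dagger)=X .
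\]
Since $c\ge\sqrt3/2$,
\begin{equation}
\|\cR X\|_\rho\le\Big(\frac1{2c}+\frac12\Big)\|X\|_\rho\le1.1\,\|X\|_\rho .
\label{rnorm}
\end{equation}
Thus ${\cal L}$ has a right inverse whose norm is bounded independently of
$L$.

{\em The full constraint.} Choose a real constant $(m-n)\times n$ matrix $J$
with $J^\dagger J=1$, which is possible because $m\ge2n$. For $\delta$ of
degree at most $L$ set
\[
a=a^\circ1_n+\delta,\qquad g=[fa]_L,\qquad b=b^\circ J+g .
\]
Then $a^\dagger a+b^\dagger b=1+{\cal L}\delta+\Phi(\delta)$, where
\[
\Phi(\delta)=\delta^\dagger\delta+b^\circ(J^\dagger g+g^\dagger J)+g^\dagger g
\]
is Hermitian and has degree at most $2L$. It is therefore enough to solve
\begin{equation}
\delta=-\cR\Phi(\delta).
\label{fixed}
\end{equation}
We have $\|b^\circ\|_\rho=2$. On the ball $\|\delta\|_\rho\le0.2$ we also have
$\|a\|_\rho\le3.2$ and $\|g\|_\rho\le0.032$. Consequently
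\[
\|\Phi\|_\rho\le0.04+0.128+0.032^2<0.17,
\]
and the Lipschitz constant of $\Phi$ is at most $0.4+0.04+0.00064<0.45$. By
Eq.~(\ref{rnorm}), $-\cR\Phi$ maps the ball into itself and contracts distances
by a factor smaller than $1/2$. So Eq.~(\ref{fixed}) has a solution. It is
reached by iteration from $\delta=0$, and every step preserves reality.

Finally, $b-fa=b^\circ J-(fa-[fa]_L)$. For real $k$ its norm is at most
$2\eta+0.032\eta<3\eta$. \done

The role of the added term $w$ is now visible. Without it ${\cal L}\delta$
would have degree at most $L$, and could not correct the overlaps between
cells $L+1$ to $2L$ apart. These are the overlaps left free in
Ref.~\cite{sds}. With it all overlaps can be corrected, and the price is of
the same order $\rho^{-L}$ as the truncation error.

\medskip
\noindent{\em Proof of Theorem~\ref{approx}.} Put $\rho=e^{\kappa'}$. By
Lemma~\ref{flat}, choose $G$ such that $\tilde P=G^\dagger PG$ satisfies
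$\|\tilde P-P^\circ\|_\rho\le1/200$. Let $N_0$ be the degree of $G$, and put
$L=N-N_0$. We may assume $\rho^{-L}\le1/4$, since finitely many values of $N$
are covered by a constant matrix and a larger $C$.

Suppose first that $m\ge2n$. In block notation the range of $\tilde P$ is
$\{(x,fx)\}$, where $f=\tilde P_{21}\tilde P_{11}^{-1}$ and
$\|f\|_\rho\le1/199$. Let $W$ be the isometry with the blocks $a$ and $b$ of
Lemma~\ref{core}. Then $|(1-\tilde P)W|\le|b-fa|$. Two orthogonal projectors
of equal finite rank satisfy $|P'-P|=|(1-P)P'|$. Hence
\[
|WW^\dagger-\tilde P|\le3\rho^{-L}.
\]
Complete $W$ by Lemma~\ref{factor} and multiply on the left by $G$. The result
is unitary, has degree at most $N$, and has error at most
$3e^{-\kappa'(N-N_0)}$.

If $m<2n$, apply the same construction to $1-\tilde P$, which has rank
$m-n<m/2$. The $n$ columns supplied by Lemma~\ref{factor} then approximate
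$\tilde P$ with the same error. \done

\subsection{Energy, band structure and optimality}

\noindent{\em Proof of Theorem~\ref{hf}.} Let $P'=P+\Delta$ be a projector
field of rank $n$, and put $Q=1-P$. One checks that
$P\Delta^2P=-P\Delta P$ and $Q\Delta^2Q=Q\Delta Q$. Let $\Xi$ be the positive
square root of $(F-\mu)^2$. Since $F$ commutes with $P$ and $\tr\Delta=0$,
\begin{equation}
\omega(k):=\tr F\Delta=\tr\Xi\Delta^2,\qquad
0\le\omega(k)\le C\tr\Delta^2 .
\label{omega}
\end{equation}
With Eq.~(\ref{expand}) this gives $E[P']-E_\HF\le C\|\Delta\|_\HS^2$.
Lemma~\ref{decay} and Theorem~\ref{approx} now prove part (a). The same
argument proves the first sentence of part (c).

For part (b), nondegeneracy and Eq.~(\ref{main}) bound $\|P^{(N)}-P\|_\HS$.
Equation~(\ref{flip}) then bounds the change of $F(k)$ uniformly in $k$, and
Weyl's inequality bounds the change of each eigenvalue.

For the lower bound, suppose that $F$ has finite range $R$. Let
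$\epsilon(k)=\tr FP$ be the sum of the occupied bands. If $P'=VV^\dagger$ with
$V$ of degree at most $N$, then $\tr FP'$ has degree at most $2N+R$. So
$\omega_t=-\epsilon_t$ for $|t|>2N+R$. The mean of a nonnegative function
dominates each of its Fourier coefficients, and therefore
\begin{equation}
\langle\omega\rangle\ge|\epsilon_t|\qquad(|t|>2N+R).
\label{lower}
\end{equation}

Now take the H\"uckel chain with alternating resonance integrals, the
simplest model of a $\sigma$-bonded backbone or of a polyene:
\[
E[P']=2\langle\tr FP'\rangle,\qquad
F=-\begin{pmatrix}0&1+\tau z^{-1}\\1+\tau z&0\end{pmatrix},\qquad0<\tau<1 .
\]
One off-diagonal element of $P$ is $\frac12[(1+\tau z)/(1+\tau/z)]^{1/2}$, the
other is its conjugate, and the diagonal is constant. Hence
$\kappa=\ln(1/\tau)$. The occupied band is
$\epsilon=-(1+\tau z)^{1/2}(1+\tau/z)^{1/2}$.

For $j\ge1$ write $\binom{1/2}{j}=(-1)^{j-1}\lambda_j$. The numbers
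$\lambda_j=\binom{2j}{j}4^{-j}/(2j-1)$ decrease and satisfy
$\lambda_j\ge1/(4j^{3/2})$. Multiplying the two binomial series gives, for
$t\ge1$,
\[
|\epsilon_t|=\tau^t\Big|\lambda_t-\sum_{j\ge1}\lambda_{t+j}\lambda_j\tau^{2j}
\Big|\ge\tau^t\lambda_t\Big(1-\sum_{j\ge1}\lambda_j\tau^{2j}\Big)
=\tau^t\lambda_t\sqrt{1-\tau^2}.
\]
Here $E[P']-E_\HF=2\langle\omega\rangle$. Equation~(\ref{lower}) with $R=1$ and
$t=2N+2$ yields
\begin{equation}
E_N-E_\HF\ge\frac{\sqrt{1-\tau^2}}{2\,(2N+2)^{3/2}}\,e^{-\kappa(2N+2)} .
\end{equation}
Together with Eq.~(\ref{main}), this completes the proof of part (c). \done

The obstruction is not peculiar to this chain. At any nondegenerate minimum,
Eq.~(\ref{omega}) gives $E[P']-E_\HF\ge c'\langle\omega\rangle$ with $c'>0$.
Equation~(\ref{lower}) therefore excludes an exponent above $2\kappa$ whenever
$F$ has finite range and $\epsilon$ has the same decay exponent as $P$. With
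untruncated Coulomb exchange $F$ has infinite range, and we obtain only the
weaker bound $E_N-E_\HF\ge c\sum_{|t|>2N}|P_t|^2$. It excludes exponents above
$4\kappa$.

\subsection{Crystals}

In higher dimensions the overlaps to be corrected fill a shell of lattice
vectors. We reach them by adding small amplitudes in several directions, each
on a different basis function.

\begin{lemma}
\label{vector}
Let $m\ge3^d$ and $\rho>1$. Let $y=(y_0,\dots,y_{m-1})$ be a field of unit
vectors with $y_0(k)>0$ and $\sum_{j\ge1}\|y_j\|_\rho\le1/10$. For all large
$L$ there is a polynomial $v$ of degree at most $2L$ with $v^\dagger v=1$ and
$\max_k|v-y|\le C\rho^{-L}$.
\end{lemma}

\pf Let $2L<|t|\le4L$. Put $\ell=L$ if $|t|\le3L$, and $\ell=2L$ otherwise.
Define the lattice vector $\xi(t)$ by $\xi_i=\ell\,{\rm sgn}\,t_i$ when
$|t_i|>\ell/2$, and $\xi_i=0$ otherwise. Because $|t|-\ell>L\ge\ell/2$,
\begin{equation}
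|\xi|=\ell,\qquad|t-\xi|=|t|-\ell\in(L,2L],\qquad\xi(-t)=-\xi(t).
\label{split}
\end{equation}
The possible $\xi$ form $q=3^d-1$ pairs $\pm\xi^{(j)}$, $j=1,\dots,q$. Put
$w_j=\rho^{-|\xi^{(j)}|}z^{\xi^{(j)}}$, so that $\|w_j\|_\rho=1$.

Let $X$ be a real-valued polynomial of degree at most $4L$. Grouping its terms
with $|t|>2L$ according to $\xi(t)$, and using Eq.~(\ref{split}), we find
\[
X=[X]_{2L}+\sum_{j=1}^q(w_ju_j+w_j^\dagger u_j^\dagger),\qquad
\|X\|_\rho=\|[X]_{2L}\|_\rho+2\sum_j\|u_j\|_\rho ,
\]
where each $u_j$ contains only powers with $L<|t|\le2L$.

Consider tuples $\delta=(\delta_0,\dots,\delta_q)$ in which $\delta_0$ is
real-valued of degree at most $2L$, and the other entries contain only powers
with $L<|t|\le2L$. Give them the norm $\|\delta\|=\sum_j\|\delta_j\|_\rho$. The
map
\[
{\cal L}\delta=2\delta_0+\sum_{j=1}^q(w_j\delta_j+w_j^\dagger\delta_j^\dagger)
\]
has the right inverse $\cR X=(\frac12[X]_{2L},u_1,\dots,u_q)$, of norm $1/2$.

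Put $w_j=\delta_j=0$ for $j>q$. Set $v_0=1+\delta_0$, and for $j\ge1$ set
$g_j=[y_j]_{2L}$ and $v_j=g_j+w_j^\dagger+\delta_j$. Then
$v^\dagger v=1+{\cal L}\delta+\Phi(\delta)$, with
\[
\Phi=\delta_0^2+\sum_{j\ge1}\big(|g_j+\delta_j|^2+w_jg_j
+w_j^\dagger g_j^\dagger+|w_j|^2\big).
\]
This is real-valued and has degree at most $4L$. Take $L$ so large that
$q\rho^{-2L}\le0.1$. On the ball $\|\delta\|\le1/4$ we have
$\|\Phi\|_\rho\le0.35^2+0.2+0.1<1/2$, and $\Phi$ has Lipschitz constant at most
$0.7$. Thus $-\cR\Phi$ is a contraction of the ball, and its fixed point gives
$v^\dagger v=1$.

For $j\ge1$ and real $k$, each of $|y_j-g_j|$, $|w_j|$ and $|\delta_j|$ is at
most $\rho^{-L}$. The components $v_0$ and $y_0$ are at least $3/4$ and are
determined by normalization. Hence they too differ by $O(\rho^{-L})$. \done

\noindent{\em Proof of Theorem~\ref{crystal}.} For $m\ge3$ the complex
Grassmannian is simply connected, with $\pi_2={\mathbb Z}$ and $\pi_3=0$. Maps
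into it from a torus of dimension at most three are therefore classified by
their Chern numbers. If these vanish, there is a smooth homotopy $P^{(s)}$ from
$P^\circ$ to $P$.

Solve $\partial_sG_s=[\partial_sP^{(s)},P^{(s)}]G_s$ with $G_0=1$. This gives
a continuous unitary path in $\cA_1$, with determinant one and
$P=G_1P^\circ G_1^\dagger$. By Lemma~\ref{path} there is a unitary polynomial
$G$ for which $\tilde P=G^\dagger PG$ is as close to $P^\circ$ in $\cA_1$ as we
wish. Fix such a $G$. Since $\tilde P$ decays exponentially, it is also close
to $P^\circ$ in $\cA_\rho$ for some $\rho>1$.

Let $I$ be the matrix with columns $e_1,\dots,e_n$. The columns
$u_1,\dots,u_n$ of $\tilde PI(I^\dagger\tilde PI)^{-1/2}$ are an orthonormal
frame for $\tilde P$, close to $e_1,\dots,e_n$ in $\cA_\rho$. Multiply $u_1$ by
a phase to make its first component positive. Then put
\[
y^{(1)}=\frac{u_1+e_1}{|u_1+e_1|},\qquad\Omega_1=1-2y^{(1)}y^{(1)\dagger}.
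\]
The phase and the normalization are given by convergent power series in
$\cA_\rho$. The reflection $\Omega_1$ sends $u_1$ to $-e_1$. It sends each
remaining $u_j$ to a vector which is orthogonal to $e_1$ and still close to
$e_j$. After $n$ such steps,
\[
\tilde P=\Omega_1\cdots\Omega_nP^\circ\Omega_n\cdots\Omega_1 .
\]
If $\tilde P$ was chosen close enough to $P^\circ$, each $y^{(j)}$ satisfies
the hypothesis of Lemma~\ref{vector}, with its $j$-th component in the role of
$y_0$.

Replace each $y^{(j)}$ by the polynomial unit vector of that lemma. The product
$G\Omega_1\cdots\Omega_n$ becomes a unitary polynomial of degree at most
$\deg G+4nL$, and it changes by $O(\rho^{-L})$. This proves the first claim
with $c=(\ln\rho)/(4n)$.

Conversely, if $|VV^\dagger-P|<1$ for all $k$, then $PV$ is a continuous global
frame for $P$. All Chern numbers then vanish. \done

Equation~(\ref{omega}) does not depend on the dimension. Hence, at an
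insulating ground state which meets the hypotheses of the first part of
Theorem~\ref{crystal}, every functional obeying Eq.~(\ref{expand}) has
$E_N-E_\HF=O(e^{-2cN})$. This includes the three-dimensional HF energy with an
Ewald-summed Coulomb term. Indeed, the change of the periodic density is
bounded by $C\max_t|\Delta_t|$, and Eq.~(\ref{kbound}) holds unchanged.

Table~\ref{tab} compares the one-dimensional result with the approaches
discussed in Section~\ref{intro}.

\begin{table}[ht]
\caption{Confined, translationally symmetric orbitals for a one-dimensional
insulator. The last column is the error of the density matrix guaranteed by
each construction, with $\kappa'<\kappa$ and $\alpha$ arbitrary. The third row
is obtained by applying Ref.~\cite{os} to an analytic Bloch frame.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Construction & Exactly orthonormal & Error\\
\hline
Level shifts~\cite{sds} & no & numerical tests only\\
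Truncated Wannier functions~\cite{kohn59,nenciu,cnn} & no &
$O(e^{-\kappa'N})$\\
Splitting methods~\cite{os} & yes & $O(N^{-\alpha})$\\
This work & yes & $O(e^{-\kappa'N})$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{CONCLUSIONS AND FUTURE DIRECTIONS}
\label{conclusion}

The agreement between Wannier and Bloch orbitals which Ref.~\cite{sds}
observed for polyethylene has an exact counterpart for every insulating
polymer. Orbitals confined to $2N+1$ cells of an orthonormal basis can satisfy
all orthonormality conditions. They then give a decreasing sequence of upper
bounds to the HF energy, which converges exponentially with any exponent below
$2\kappa$. No larger exponent is possible in general. The construction also
supplies confined, exactly orthogonal virtual orbitals, and so provides a
complete orthonormal basis for local correlation methods.

Several questions remain. We have not evaluated $\kappa$ or the prefactor $C$
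for any real polymer, so the theorems give no numerical error bar at $N=5$. The
exponent refers to the orthonormalized basis and may be small if the original
Gaussians are nearly linearly dependent. The theorems concern the global
minimum in Eq.~(\ref{en}), and do not show that a particular optimization
algorithm finds it. With untruncated exchange, the true exponent at a given
nondegenerate minimum is located only between $2\kappa$ and $4\kappa$. For
crystals we have assumed exponential decay, allowed complex orbitals and
required $m\ge3^d$, and the exponent obtained is not claimed to be optimal.
The natural next step is to implement Eq.~(\ref{lattice}) for polyethylene.

\end{document}
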